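\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\title{On the Hardy--Sobolev--Maz'ya inequality with best constant\\ in general three dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every smooth bounded domain in $\R^3$ we find, up to terms vanishing at the boundary, the largest Hardy potential that can be combined with the best Sobolev constant. It involves the two curvatures of the boundary and the number $\zeta(3)$. As a consequence, the inequalities with the harmonic and the hyperbolic radius proposed by Benguria, Frank and Loss fail whenever the boundary has a non-umbilic point.
\end{abstract}

\section{Introduction}

The Sobolev inequality in three dimensions states that
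\begin{equation}\label{sob}
\int_{\R^3}|\nabla u|^2dx\ge S_3\|u\|_6^2,\qquad u\in C_0^\infty(\R^3),
\end{equation}
with best constant $S_3=3(\pi/2)^{4/3}$. Maz'ya \cite{M} showed that in a half space, at the price of a possibly smaller constant, the sharp Hardy term can be added to the right hand side. In dimensions $n\ge4$ the constant does become smaller \cite{TT}. In dimension three it does not, since Benguria, Frank and Loss \cite{BFL} proved that
\begin{equation}\label{half}
\int_{\R^3_+}|\nabla u|^2dx\ge\int_{\R^3_+}\frac{u^2}{4x_3^2}\,dx+S_3\|u\|_6^2,\qquad u\in C_0^\infty(\R^3_+).
\end{equation}
Adimurthi, Filippas and Tertikas \cite{AFT} found the same phenomenon for the distance to an interior point, with a logarithmic weight in the Sobolev term.

Let now $\Omega$ be a smooth bounded domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The Hardy inequality with the potential $1/(4d^2)$ holds if $\Omega$ is mean convex \cite{LLL}, and in general it holds up to a lower order term \cite{BM}. Filippas, Maz'ya and Tertikas \cite{FMT} added a Sobolev term with some positive constant. Frank and Loss \cite{FL} obtained a constant independent of the domain, using Davies' mean distance, which for convex domains does not exceed $d$. None of these results identifies the best constant.

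By conformal invariance, (\ref{half}) holds in the unit ball and in its exterior, with the potential $(1-|x|^2)^{-2}$. In \cite{BFL} the correct formulation for general, not necessarily convex, domains was posed as an open problem. Two candidates were suggested there, and it was asked for which $\Omega$ one has
\begin{equation}\label{bfl}
\int_\Omega|\nabla u|^2dx\ge\int_\Omega\frac{u^2}{R(x)^2}\,dx+S_3\|u\|_6^2,\qquad u\in C_0^\infty(\Omega),
\end{equation}
where $R$ is the harmonic or the hyperbolic radius of $\Omega$. The question was raised in all dimensions, with the half space constant, also as a possible approach to the conjecture of \cite{TT} on convex domains.

Our purpose is to find the correct potential in three dimensions and to compare it with these candidates. Throughout, $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary, and $\Omega_\eta=\{x\in\Omega: d(x)<\eta\}$. We denote by $\kappa_1,\kappa_2$ the principal curvatures, positive for a ball, and set
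\[
H=\frac{\kappa_1+\kappa_2}{2},\qquad K=\kappa_1\kappa_2,\qquad \sigma=H^2-K=\frac{(\kappa_1-\kappa_2)^2}{4}.
\]
These are extended smoothly to $\overline\Omega$, so as to be constant along normals near $\partial\Omega$. We define
\begin{equation}\label{V}
V_\Omega=\frac1{4d^2}+\frac{H}{4d}+\frac{3}{16}H^2+\gamma\,\sigma,\qquad
\gamma=\frac{26-7\zeta(3)}{64}=0.2747\ldots
\end{equation}

\medskip\noindent{\bf Theorem A} {\em
(i) There is $\eta>0$ such that
\begin{equation}\label{A1}
\int_\Omega|\nabla u|^2dx\ge\int_\Omega V_\Omega u^2dx+S_3\|u\|_6^2,\qquad u\in C_0^\infty(\Omega_\eta).
\end{equation}
Moreover, there is $C=C(\Omega)$ such that
\begin{equation}\label{A2}
\int_\Omega|\nabla u|^2dx+C\int_\Omega d\,u^2dx\ge\int_\Omega V_\Omega u^2dx+S_3\|u\|_6^2,\qquad u\in C_0^\infty(\Omega).
\end{equation}
(ii) Let $V\in C(\Omega)$ satisfy $\liminf_{x\to\xi}(V-V_\Omega)>0$ at one point $\xi\in\partial\Omega$. Then every neighbourhood of $\xi$ contains the support of some $u\in C_0^\infty(\Omega)$ with
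\[
\int_\Omega|\nabla u|^2dx<\int_\Omega Vu^2dx+S_3\|u\|_6^2 .
\]}

Thus the expansion (\ref{V}) cannot be increased at any boundary point, whatever the value of $C$ in (\ref{A2}). No convexity is assumed.

Theorem A is equivalent to a weighted Hardy inequality with no Sobolev term. For a potential $V$ and a point $y$ we put
\[
Q_y(w;V)=\int\frac{|\nabla w|^2-Vw^2}{|x-y|^2}\,dx .
\]
Here $w$ is Lipschitz with compact support, and need not vanish at $y$.

\medskip\noindent{\bf Theorem A'} {\em
(i) There is $\eta>0$ such that $Q_y(w;V_\Omega)\ge0$ for all $y\in\Omega_\eta$ and all $w$ supported in $\Omega_\eta$.

(ii) Let $\beta>0$, $\xi\in\partial\Omega$, and let $N$ be a neighbourhood of $\xi$. There are $y\in N\cap\Omega$ and $w$ supported in $N\cap\Omega$ such that $Q_y(w;V_\Omega+\beta)<0$.}
\medskip

For the classical potential we obtain a geometric characterization.

\medskip\noindent{\bf Corollary} {\em
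There is a constant $C$ such that
\[
\int_\Omega|\nabla u|^2dx+C\int_\Omega u^2dx\ge\frac14\int_\Omega\frac{u^2}{d^2}\,dx+S_3\|u\|_6^2,\qquad u\in C_0^\infty(\Omega),
\]
if and only if $H\ge0$ on $\partial\Omega$. In that case one may take $C=0$ for functions supported sufficiently close to the boundary.}
\medskip

We next return to (\ref{bfl}), and first recall the two radii; see \cite{BF}. If $|x-y|^{-1}-\mathcal H(x,y)$ is the Dirichlet Green function of the Laplacian, the harmonic radius is $R_{\rm har}(y)=1/\mathcal H(y,y)$. The hyperbolic radius is $R_{\rm hyp}=2U^{-2}$, where $U$ is the solution of Loewner and Nirenberg \cite{LN},
\begin{equation}\label{LN}
\Delta U=\tfrac34U^5,\quad U>0\ \text{ in }\Omega,\qquad \sqrt d\,U\to1\ \text{ as }d\to0 .
\end{equation}
In the unit ball both radii equal $1-|x|^2$.

\medskip\noindent{\bf Theorem B} {\em
As $x\to\xi\in\partial\Omega$ we have
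\begin{equation}\label{rad}
\begin{aligned}
\lim\,(R_{\rm hyp}^{-2}-V_\Omega)&=\big(\tfrac13-\gamma\big)\sigma(\xi),\\
\liminf\,(R_{\rm har}^{-2}-V_\Omega)&\ge\big(\tfrac5{16}-\gamma\big)\sigma(\xi).
\end{aligned}
\end{equation}
Consequently, for either radius, (\ref{bfl}) fails if $\partial\Omega$ has a non-umbilic point. If $\partial\Omega$ is connected, and in particular if $\Omega$ is convex, then (\ref{bfl}) holds if and only if $\Omega$ is a ball.}
\medskip

So the hyperbolic radius predicts the singular terms of the optimal potential correctly, but it must be corrected by a multiple of the conformally covariant quantity $H^2-K$. Our results are confined to dimension three. Among smooth bounded domains, Theorem B leaves (\ref{bfl}) undecided only for those bounded by two or more round spheres.

The method has some resemblance to that of \cite{AFT}. There a singular solution is factored out and a logarithmic radial variable is introduced, so that the radial part of the problem is that of a known model and only the angular part has to be compared. We work around a boundary point, factoring out an approximation of the Green function of (\ref{half}) with pole at distance $\delta$ from the boundary. The problem then lives on a cylinder of length $\ln(1/\delta)$, and its sign is decided by an angular problem that can be solved explicitly. The link between Green functions and $S_3$ is due to Schoen \cite{S}, Brezis \cite{B} and Druet \cite{D}. Corrected test functions at non-umbilic points are familiar from the boundary Yamabe problem \cite{E,Ma}. Inequalities with the optimal Sobolev constant and a lower order remainder go back to the programme of Aubin and Hebey--Vaugon \cite{HV}.

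\section{The proofs}

We begin with the equivalence of Theorems A and A'. We use the following theorem of Druet \cite{D}; see also \cite[Section 1.1]{FKK}. Let $O\subset\R^3$ be a smooth bounded domain, let $V\in C^\infty(\overline O)$, and suppose that $-\Delta-V$ is coercive on $H^1_0(O)$. Write its Green function with source $4\pi\delta_y$ as $|x-y|^{-1}+g_y(x)$. If $g_y(y)\le0$ for all $y\in O$, then
\begin{equation}\label{hsm}
\int_O\big(|\nabla u|^2-Vu^2\big)dx\ge S_3\|u\|_6^2,\qquad u\in C_0^\infty(O).
\end{equation}

\begin{prop}\label{crit}
Let $O\subset\R^3$ be open and bounded and let $V\in C^\infty(O)$. Then (\ref{hsm}) holds if and only if $Q_y(w;V)\ge0$ for all $y\in O$ and all Lipschitz $w$ with compact support in $O$.
\end{prop}

\noindent{\bf Proof:} Put $r=|x-y|$ and assume (\ref{hsm}). By density and homogeneity we may take $w=1$ near $y$. Following \cite{BN}, we test with $w\phi$, where $\phi=(\varepsilon^2+r^2)^{-1/2}$. Since $-\Delta\phi=3\varepsilon^2\phi^5$ and $\int\phi^6=\pi^2/(4\varepsilon^3)$, we get
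\[
\int\phi^2\big(|\nabla w|^2-Vw^2\big)dx\ge S_3\|w\phi\|_6^2-3\varepsilon^2\int w^2\phi^6dx=O(\varepsilon^2).
\]
Letting $\varepsilon\to0$ gives $Q_y(w;V)\ge0$.

For the converse, take first $w=rv$ with $v$ vanishing near $y$. This gives $\int(|\nabla v|^2-Vv^2)\ge0$. As points have zero capacity, the same holds for all $v\in C_0^\infty(O)$. Hence $-\Delta-V+\varepsilon$ is coercive on every smooth domain $O'\Subset O$.

Let $r^{-1}+g_y$ be its Green function. The function $g_y+\frac12(V(y)-\varepsilon)r$ has bounded Laplacian, so it is $C^1$. Therefore $w=1+rg_y$, extended by zero, is Lipschitz. It solves $\dv(r^{-2}\nabla w)+r^{-2}(V-\varepsilon)w=0$ in $O'\setminus\{y\}$, whence
\[
0\le Q_y(w;V-\varepsilon)=-\lim_{t\to0}\int_{r=t}r^{-2}w\,\partial_rw\,dS=-4\pi g_y(y).
\]
By Druet's theorem, (\ref{hsm}) holds in $O'$ with the potential $V-\varepsilon$. We let $\varepsilon\to0$ and exhaust each component of $O$. Summing over the components completes the proof.

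\medskip\noindent{\bf Proof of Theorem A':}
Let $V=V_\Omega+\beta$ with $\beta\ge0$. We work in a fixed tubular neighbourhood $\Omega_{\eta_0}$, so thin that
\[
\rho=d-\tfrac12Hd^2
\]
satisfies $\frac34d\le\rho\le\frac54d$. Constants never depend on the pole $y$ or on $\eta$, and $\asymp$ denotes two-sided bounds with such constants.

\smallskip\noindent{\em Step 1. Factoring out the model solution.} Set
\begin{equation}\label{kj}
k=\frac{|\nabla\rho|^2-1}{2\rho},\qquad j=3k-\Delta\rho,\qquad b=V-\frac1{4\rho^2}.
\end{equation}
These functions are smooth up to $\partial\Omega$. We have $\nabla H\cdot\nabla d=0$ and $\Delta d=-2H-2(H^2+\sigma)d+O(d^2)$. It follows that
\begin{equation}\label{kjb}
k=-H+O(d^3),\qquad j=2\sigma d+O(d^2),\qquad b=\gamma\sigma+\beta+O(d).
\end{equation}

Fix $y$ near the boundary and put
\[
\delta=\rho(y),\quad q=x-y,\quad r=|q|,\quad D=r^2+4\delta\rho,\quad w_0=(4\delta\rho/D)^{1/2},
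\]
\[
m=\rho-\delta-q\cdot\nabla\rho+\tfrac12kr^2 .
\]
In a half space, $w_0/r$ is the Green function of $-\Delta-1/(4x_3^2)$; see \cite{BFL}.

We have $\nabla\ln w_0=Y/D$, where $Y=\frac{r^2}{2\rho}\nabla\rho-q$. By (\ref{kj}),
\[
-\dv Y+\frac{2q\cdot Y}{r^2}=1+\frac{r^2}{2\rho^2}+\frac{(j-k)r^2}{2\rho}.
\]
Using $|\nabla\rho|^2=1+2k\rho$ once more, we find for $x\ne y$
\begin{align*}
-D^2\,\frac{\dv(r^{-2}\nabla w_0)}{r^{-2}w_0}
&=D\Big(-\dv Y+\frac{2q\cdot Y}{r^2}\Big)+Y\cdot(2q+4\delta\nabla\rho)-|Y|^2\\
&=\frac{D^2}{4\rho^2}-\frac{2r^2-4\delta\rho}{\rho}\,m+\frac{r^2D}{2\rho}\,j .
\end{align*}
Since $\nabla w_0(y)=0$, integration by parts produces no term at $y$. So, for Lipschitz $f$ with compact support in $\Omega_{\eta_0}$,
\begin{equation}\label{J}
Q_y(w_0f;V)=4\delta J(f),\qquad J(f):=\int\big(\mu|\nabla f|^2+Pf^2\big)dx,
\end{equation}
where
\begin{equation}\label{P}
\mu=\frac{\rho}{r^2D},\qquad P=-\frac{(2r^2-4\delta\rho)\,m}{r^2D^3}+\frac{j}{2D^2}-\frac{\rho\,b}{r^2D}.
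\end{equation}

We place the origin at the boundary point nearest to $y$, with the $x_3$ axis along the inner normal and the other axes along principal directions. Then $y=(0,0,d(y))$, and locally $\Omega=\{x_3>h(x')\}$, with
\[
h=h_2+h_3+O(|x'|^4),\qquad h_2=\tfrac12(\kappa_1x_1^2+\kappa_2x_2^2),
\]
and $h_3$ a cubic form. Let $s=|x|+\delta$. Then $D\asymp s^2$ and $r\le Cs$. Taylor's formula gives $m=O(r^2)$, hence
\begin{equation}\label{Pbound}
|P|\le C\,r^{-2}s^{-2}.
\end{equation}

From now on $H$ and $\sigma$ stand for their values at the origin. We write $L=\ln(1/\delta)$ and
\[
p(x')=\tfrac14(\kappa_1-\kappa_2)(x_1^2-x_2^2).
\]
On circles centered at the origin, $p$ has mean zero, while $p^2$ and $h_2p$ both have mean $\sigma|x'|^4/8$.

\smallskip\noindent{\em Step 2. The integral of $P$.} We claim that for fixed small $r_0$ and $\delta\ll r_0$,
\begin{equation}\label{intP}
\int_{\Omega\cap\{|x|<r_0\}}P\,dx=\pi\Big[\big(\tfrac12-\gamma\big)\sigma-\beta\Big]L+O(1).
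\end{equation}
The equation $|\nabla d|=1$ gives $d=x_3-h_2-h_3-\frac12x_3|\nabla h_2|^2+O(|x|^4)$. Therefore $\rho=x_3+\rho_2+\rho_3+O(|x|^4)$, with
\[
\rho_2=-h_2-\tfrac12Hx_3^2,\qquad \rho_3=-\tfrac12x_3|\nabla h_2|^2+Hx_3h_2+(\text{odd in }x').
\]
If the pole is moved to the origin, $m$ becomes $\rho-x\cdot\nabla\rho+\frac12k|x|^2=p+m_3+O(|x|^4)$, where $m_3$ is a cubic form,
\[
m_3=x_3\big(|\nabla h_2|^2-2Hh_2\big)+(\text{odd in }x').
\]
The mean of $m_3$ over horizontal circles centered on the axis is $\sigma x_3|x'|^2$. Now $m$ is smooth in $(x,y)$ and vanishes to second order at $x=y$. Hence
\[
m=p+O(r^2s),\qquad m=p+m_3+O(\delta s^2+s^4).
\]

Define
\[
P_1=-\frac{(2r^2-4\delta x_3)\,p}{r^2(r^2+4\delta x_3)^3},\qquad
P_2=-\frac{2m_3}{|x|^6}+\frac{(\sigma-\gamma\sigma-\beta)\,x_3}{|x|^4}.
\]
From (\ref{kjb}), (\ref{P}) and $\rho=x_3+O(|x|^2)$ we obtain $|P-P_1|\le Cr^{-2}s^{-1}$, and
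\[
P-P_1=P_2+O\big(\delta|x|^{-4}+|x|^{-2}\big)\qquad\text{for }|x|\ge4\delta .
\]
The function $P_2$ is homogeneous of degree $-3$. On the upper unit hemisphere $S^2_+$ we have $\int x_3=\pi$ and $\int x_3|x'|^2=\pi/2$. Thus $P-P_1$ contributes $-\pi(\gamma\sigma+\beta)L+O(1)$ to (\ref{intP}).

The integral of $P_1$ over the upper half ball is zero, since $P_1$ changes sign when $x_1$ and $x_2$ are interchanged. It remains to account for the region between the plane and the graph of $h$. The part with $|x'|\le\delta$ contributes $O(1)$. In the rest of that region, $P_1=-2p|x'|^{-6}\big(1+O(|x'|+\delta/|x'|)\big)$. Hence
\[
\int_{\Omega\cap\{|x|<r_0\}}P_1\,dx=\int_{\delta<|x'|<r_0}\frac{2h_2\,p}{|x'|^6}\,dx'+O(1)=\frac\pi2\sigma L+O(1),
\]
and (\ref{intP}) follows.

\smallskip\noindent{\em Step 3. The angular problem.} We construct a function $g$, homogeneous of degree one and smooth on $\overline{\R^3_+}\setminus\{0\}$, such that
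\begin{equation}\label{g}
\dv\big(z_3|z|^{-4}\nabla g\big)=-2p(z')|z|^{-6}\quad\text{in }\R^3_+,
\end{equation}
\begin{equation}\label{genergy}
\int_{S^2_+}z_3|\nabla g|^2dS=\int_{S^2_+}2pg\,dS=\pi\big(\tfrac12-\gamma\big)\sigma .
\end{equation}
We look for $g=p|z|^{-1}F(\lambda)$, with $\lambda=z_3^2/|z|^2$. The left side of (\ref{g}) equals $z_3|z|^{-2}(\Delta+z_3^{-1}\partial_3)(|z|^{-2}g)$, and $p$ is a harmonic quadratic. Thus (\ref{g}) reduces to
\begin{equation}\label{F}
-\frac{4}{(1-\lambda)^2}\big(\lambda(1-\lambda)^3F'\big)'+9F=2\lambda^{-1/2},\qquad 0<\lambda<1 .
\end{equation}
The right side defines a bounded functional on the energy space of this operator, so there is a unique solution of finite energy. In the variable $\sqrt\lambda$ the endpoints are regular singular points, with indices $0,0$ and $0,-2$. At each endpoint there is a power series solution of (\ref{F}), and the unbounded homogeneous solution has infinite energy. Hence $F$ is a smooth function of $\sqrt\lambda\in[0,1]$, and $g$ is smooth as required.

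The eigenfunctions of the operator in (\ref{F}) are the Jacobi polynomials
\[
Y_i=\frac{1}{i!\,(1-\lambda)^2}\frac{d^i}{d\lambda^i}\big[\lambda^i(1-\lambda)^{i+2}\big],\qquad i\ge0 .
\]
With $n=2i+3$, the eigenvalue is $n^2$ and $\int_0^1(1-\lambda)^2Y_i^2\,d\lambda=1/n$. Integrating by parts $i$ times, we get
\[
c_i:=\int_0^1(1-\lambda)^2\lambda^{-1/2}Y_i\,d\lambda=\frac{(i+2)!\,\Gamma(i+\frac12)}{i!\,\Gamma(i+\frac72)}=\frac{2(n^2-1)}{n(n^2-4)} .
\]
Consequently $F=\sum(2c_i/n)Y_i$, and
\[
\int_{S^2_+}2pg\,dS=\frac{\pi\sigma}{4}\int_0^1(1-\lambda)^2\lambda^{-1/2}F\,d\lambda
=2\pi\sigma\sum_{n=3,5,\dots}\frac{(n^2-1)^2}{n^3(n^2-4)^2}.
\]
The general term of this series equals
\[
\frac1{16n^3}+\frac9{128}\Big(\frac1{(n-2)^2}-\frac1{(n+2)^2}\Big)+\frac3{64}\Big(\frac1{n-2}+\frac1{n+2}-\frac2n\Big).
\]
Its sum is therefore
\[
\frac1{16}\Big(\frac78\zeta(3)-1\Big)+\frac5{64}+\frac1{32}=\frac{7\zeta(3)+6}{128}=\frac12\Big(\frac12-\gamma\Big).
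\]
This proves the second equality in (\ref{genergy}). The first follows on multiplying (\ref{g}) by $g$ and integrating over $\{1<|z|<2\}$. The two spherical boundary terms cancel by homogeneity, and there is no term on $\{z_3=0\}$.

\smallskip\noindent{\em Step 4. Proof of (ii).} We use the coordinates $z=(x',\rho(x))$. For some $r_1>0$ independent of $y$, they map a neighbourhood of the origin in $\Omega$ onto the half ball $B^+_{4r_1}$, with differential $I+O(|x|)$. The pole is mapped to $(0,0,\delta)$.

Let $r_0\le r_1$ and $\delta\ll r_0$. Choose a radial cutoff $\chi(z)$, equal to one for $|z|\le r_0/4$ and to zero for $|z|\ge r_0/2$. Choose also $\theta=\theta(|z|/\delta)$, equal to zero for $|z|\le8\delta$ and to one for $|z|\ge16\delta$. We set
\[
f_1=\chi\,(1+\theta g),\qquad \psi=\chi\theta,\qquad \omega=s+\delta/s .
\]
Note that $\omega\le C$, and that $\omega\asymp1$ for $|z|\le16\delta$ and on the support of $\nabla\chi$. Moreover,
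\begin{equation}\label{om}
\int_{B_{r_0}^+}\frac{\omega}{r^2s}\,dz\le C .
\end{equation}

For $8\delta\le|z|\le r_0$ we have $r\asymp s\asymp|z|$, and
\begin{equation}\label{err}
\begin{gathered}
\mu\,dx=z_3|z|^{-4}\big(1+O(\omega)\big)dz,\qquad P\,dx=\big(-2p|z|^{-6}+O(\omega s^{-4})\big)dz,\\
f_1=\psi+O(\omega),\qquad \nabla f_1=\psi\nabla g+O(\omega),\qquad |\nabla\psi|\le C\omega/s .
\end{gathered}
\end{equation}
Gradients in $x$ and in $z$ agree up to a relative error $O(\omega)$. Hence (\ref{genergy}) and (\ref{om}) give
\[
\int\mu|\nabla f_1|^2dx=\pi\big(\tfrac12-\gamma\big)\sigma L+O(1),\qquad
\int P\chi^2\theta g\,dx=-\pi\big(\tfrac12-\gamma\big)\sigma L+O(1).
\]
Also $\int|P|(\psi g)^2dx=O(1)$, and $\int P\chi^2dx$ is given by (\ref{intP}). On adding, all terms containing $\sigma$ cancel, and we obtain
\begin{equation}\label{Jf1}
J(f_1)=-\pi\beta L+O(1).
\end{equation}

If $\beta>0$, we let $y$ tend to $\xi$ along the normal, with $r_0$ so small that $f_1$ is supported in $N$. Then $J(f_1)<0$ for small $\delta$. Near $\partial\Omega$ the function $P$ is bounded and $\mu=O(d)$. So multiplying $f_1$ by a cutoff that is linear in $\ln d$ on $\{\varepsilon^2<d<\varepsilon\}$, and zero for $d\le\varepsilon^2$, changes $J(f_1)$ by $o(1)$ as $\varepsilon\to0$. In view of (\ref{J}), this proves (ii).

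\smallskip\noindent{\em Step 5. A weighted Hardy inequality.} Write $\|\varphi\|_\mu^2=\int_{\Omega_{\eta_0}}\mu|\nabla\varphi|^2dx$. We claim that for Lipschitz $\varphi$ with $\varphi(y)=0$,
\begin{equation}\label{hardy}
\int_{B^+_{r_1}}\frac{\varphi^2}{r^2s^3}\,dz\le C\|\varphi\|_\mu^2 .
\end{equation}
We have $r\asymp|z-(0,0,\delta)|$ and $\mu\asymp z_3r^{-2}s^{-2}$. Both sides have the same homogeneity in $(z,\delta)$, so we may rescale to $\delta=1$.

Cover the half ball by the set $A_0=B_4^+$ and the half annuli $A_i=\R^3_+\cap\{2^i<|z|<2^{i+2}\}$, $i\ge1$. Let $E_i$ be the energy of $\varphi$ on $A_i$, and let $a_i$ be its mean there. The Poincar\'e inequality with the distance to the boundary as weight \cite{BS} yields
\[
\int_{A_i}(\varphi-a_i)^2dz\le C\,2^i\int_{A_i}z_3|\nabla\varphi|^2dz\le C\,2^{5i}E_i .
\]
Near the pole we integrate along rays issuing from it and use $\varphi(y)=0$. Together with the case $i=0$ above, this gives
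\[
a_0^2+\int_{A_0}r^{-2}\varphi^2dz\le CE_0 .
\]
Consecutive sets overlap, so $|a_{i+1}-a_i|\le C2^i(E_i+E_{i+1})^{1/2}$. Consequently $2^{-i}|a_i|\le C\sum_{l\le i}2^{l-i}E_l^{1/2}$. By Young's inequality, $\sum4^{-i}a_i^2\le C\sum E_i$, and (\ref{hardy}) follows.

\smallskip\noindent{\em Step 6. Proof of (i).} Let $\beta=0$. By (\ref{Pbound}) and (\ref{hardy}),
\[
\int_{B_{r_0}^+}|P|\varphi^2dx\le Cr_0\|\varphi\|_\mu^2\qquad\text{when }\varphi(y)=0,
\]
with $C$ independent of $r_0$. We fix $r_0$ so that $Cr_0\le1/4$. Let $\eta\ll r_0$ and $y\in\Omega_\eta$, and let $f$ be Lipschitz with compact support in $\Omega_\eta$. We write
\[
f=f(y)f_1+\varphi,\qquad \varphi(y)=0 .
\]

Outside $B_{r_0}^+$ we have $|P|\le C$ and $\varphi=f$. The normal segments of length $\eta$ that meet $\Omega_\eta\setminus B^+_{r_0}$ avoid the support of $f_1$. On each of them $\varphi$ vanishes at $d=\eta$, so
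\[
\int_0^\eta\varphi^2dt\le4\int_0^\eta t^2\varphi_t^2\,dt\le4\eta\int_0^\eta t\,\varphi_t^2\,dt .
\]
Since $\mu\ge c\,d$, the integral of $|P|\varphi^2$ outside $B_{r_0}^+$ is at most $C\eta\|\varphi\|_\mu^2$. Thus, for small $\eta$,
\begin{equation}\label{coer}
J(\varphi)\ge\tfrac12\|\varphi\|_\mu^2 .
\end{equation}
This settles the case $f(y)=0$, and we assume from now on that $f(y)=1$.

Let $J(\cdot,\cdot)$ be the bilinear form of $J$. By (\ref{Pbound}) and (\ref{err}),
\[
J(f_1,\varphi)=\int_{\R^3_+}\Big(\frac{z_3}{|z|^4}\nabla g\cdot\nabla(\psi\varphi)-\frac{2p}{|z|^6}\psi\varphi\Big)dz
+O\Big(\int_{B^+_{r_0}}\omega\Big(\mu|\nabla\varphi|+\frac{|\varphi|}{r^2s^2}\Big)dz\Big).
\]
The first integral vanishes by (\ref{g}). Since $\mu\le Cr^{-2}s^{-1}$, the Cauchy--Schwarz inequality together with (\ref{om}) and (\ref{hardy}) bounds the second by $C\|\varphi\|_\mu$. Combining this with (\ref{Jf1}) and (\ref{coer}), we arrive at
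\begin{equation}\label{final}
J(f)\ge\tfrac12\|\varphi\|_\mu^2-C\|\varphi\|_\mu-C .
\end{equation}

Finally, consider the set $\{|z'|<\eta,\ 2\eta<z_3<3\eta\}$. There $f=0$, so that $|\varphi|=f_1\ge1/2$, while $r,s\le C\eta$. Inequality (\ref{hardy}) then gives $\|\varphi\|_\mu^2\ge c\,\eta^{-2}$. Hence the right side of (\ref{final}) is positive once $\eta$ is small, uniformly in $y\in\Omega_\eta$. Every admissible $w$ has the form $w_0f$, so (i) follows from (\ref{J}).

\medskip\noindent{\bf Proof of Theorem A:}
Inequality (\ref{A1}) follows from Theorem A'(i) and Proposition \ref{crit}. In (ii) we have $V\ge V_\Omega+\beta$ near $\xi$ for some $\beta>0$. We may therefore apply Theorem A'(ii) and Proposition \ref{crit} to the potential $V_\Omega+\beta$.

For (\ref{A2}), choose smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $d\le\eta/3$ and $\chi_1=0$ for $d\ge2\eta/3$. Then
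\[
\int|\nabla u|^2=\sum_i\int|\nabla(\chi_iu)|^2-\int u^2\sum_i|\nabla\chi_i|^2,\qquad \|u\|_6^2\le\sum_i\|\chi_iu\|_6^2 .
\]
We apply (\ref{A1}) to $\chi_1u$ and (\ref{sob}) to $\chi_2u$. The remaining terms are bounded by $C\int_{\{d\ge\eta/3\}}u^2$, and so by a multiple of $\int d\,u^2$.

\medskip\noindent{\bf Proof of Corollary:}
If $H\ge0$, then $V_\Omega\ge1/(4d^2)$ near the boundary, and Theorem A(i) applies. If $H(\xi)<0$, then $1/(4d^2)-C-V_\Omega\to+\infty$ at $\xi$ for every $C$, and Theorem A(ii) applies.

\medskip\noindent{\bf Proof of Theorem B:}
We start with the hyperbolic radius, for which boundary expansions are known to exist \cite{ACF}. The coefficient we need follows from a barrier argument. Here $\sigma$ is again a function, constant along normals.

Let $\tilde\rho=\rho-\frac23\sigma d^3$, and define $\tilde k,\tilde j$ from $\tilde\rho$ as in (\ref{kj}). Then $\tilde k=k-2\sigma d+O(d^2)$ and $\Delta\tilde\rho=\Delta\rho-4\sigma d+O(d^2)$. By (\ref{kjb}), $\tilde j=O(d^2)$. So $W=\tilde\rho^{-1/2}$ satisfies
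\[
\Delta W=\tfrac34W^5+\tfrac12\tilde\rho^{-3/2}\tilde j=\tfrac34W^5+O(d^{1/2}).
\]
By (\ref{LN}), we have $U-W=o(d^{-1/2})$ and
\[
(\Delta-c)(U-W)=O(d^{1/2}),\qquad c=\big(\tfrac{15}4+o(1)\big)d^{-2}.
\]
In a thin boundary layer, $(\Delta-c)d^2\le-1$ and $(\Delta-c)d^{-1/2}\le0$. We compare $\pm(U-W)$ with $Md^2+\varepsilon d^{-1/2}$ for large $M$, and let $\varepsilon\to0$. This gives $|U-W|\le Md^2$. Therefore
\[
R_{\rm hyp}^{-2}=\tfrac14U^4=\frac1{4\tilde\rho^2}+O(d^{1/2})=\frac1{4\rho^2}+\frac\sigma3+O(d^{1/2}),
\]
which is the first relation in (\ref{rad}).

For the harmonic radius we use the coordinates of Step 1, with $y=(0,0,t)$ and $t=d(y)$ small. The curvatures are taken at the origin. The point $-y$ lies outside $\overline\Omega$. Let
\[
G_0=|x-y|^{-1}-|x+y|^{-1},
\]
and let $\Psi$ be the harmonic function in $\Omega$ with boundary values $G_0$. The Green function of $\Omega$ is $G_0-\Psi$, so $\mathcal H(y,y)=1/(2t)+\Psi(y)$. With $\nu$ the inner normal, the Poisson formula gives
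\begin{equation}\label{had}
4\pi\Psi(y)=\int_{\partial\Omega}G_0\,\partial_\nu G_0\,dS+\int_\Omega|\nabla\Psi|^2dx .
\end{equation}

Put $\ell=(|x'|^2+t^2)^{1/2}$. The function $G_0$ is odd in $x_3$, so on the graph of $h$ we have
\[
G_0=2th\ell^{-3}+O(t\ell),\qquad \partial_3G_0-\nabla h\cdot\nabla'G_0=2t\ell^{-3}+O(t/\ell).
\]
The rest of $\partial\Omega$ contributes $O(t^2)$, and the odd term $h_3$ integrates to zero. Hence the first integral in (\ref{had}) equals
\[
\int_{\R^2}4t^2h_2\,\ell^{-6}dx'+O(t^2|\ln t|)=\pi H+O(t^2|\ln t|).
\]

For the second integral we rescale. As $y\to\xi$, the boundary values of $\Psi(t\,\cdot)$ converge locally uniformly to
\[
\Psi_0(x')=2h_2(x')(1+|x'|^2)^{-3/2}.
\]
We flatten the boundary and use weak lower semicontinuity. This shows that $\liminf t^{-1}\int_\Omega|\nabla\Psi|^2$ is at least the least Dirichlet integral in $\R^3_+$ with trace $\Psi_0$.

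In polar coordinates $(\tau,\alpha)$ on the Fourier side, the transform of $2(1+|x'|^2)^{-3/2}$ is $4\pi e^{-\tau}$. Therefore
\[
\widehat{\Psi}_0=-2\pi e^{-\tau}\Big[H\Big(1-\frac1\tau\Big)+\frac{\kappa_1-\kappa_2}{2}\Big(1+\frac1\tau\Big)\cos2\alpha\Big],
\]
and the least Dirichlet integral is
\[
\frac1{4\pi^2}\int_{\R^2}\tau|\widehat\Psi_0|^2=\int_0^\infty e^{-2\tau}\big[2\pi H^2(\tau-1)^2+\pi\sigma(\tau+1)^2\big]d\tau=\frac\pi2H^2+\frac{5\pi}4\sigma .
\]
We conclude that
\[
\frac1{R_{\rm har}(y)}\ge\frac1{2t}+\frac H4+\Big(\frac{H^2}8+\frac5{16}\sigma\Big)t+o(t).
\]
Squaring gives the second relation in (\ref{rad}).

Since $\zeta(3)>6/7$, we have $\gamma<\frac5{16}<\frac13$. At a non-umbilic point $\sigma>0$, so by (\ref{rad}) and Theorem A(ii) inequality (\ref{bfl}) fails for both radii. If $\partial\Omega$ is connected and all its points are umbilic, then $\Omega$ is a ball, and there (\ref{bfl}) holds by \cite{BFL}.

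\begin{thebibliography}{99}\small

\bibitem{AFT} Adimurthi, S. Filippas, A. Tertikas, On the best constant of Hardy--Sobolev inequalities, {\em Nonlinear Anal.} 70 (2009), 2826--2833.

\bibitem{ACF} L. Andersson, P. T. Chru\'sciel, H. Friedrich, On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations, {\em Comm. Math. Phys.} 149 (1992), 587--612.

\bibitem{BF} C. Bandle, M. Flucher, Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations, {\em SIAM Rev.} 38 (1996), 191--238.

\bibitem{BFL} R. D. Benguria, R. L. Frank, M. Loss, The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space, {\em Math. Res. Lett.} 15 (2008), 613--622.

\bibitem{BS} H. P. Boas, E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, {\em Proc. Amer. Math. Soc.} 103 (1988), 172--176.

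\bibitem{B} H. Brezis, Elliptic equations with limiting Sobolev exponents: the impact of topology, {\em Comm. Pure Appl. Math.} 39 (1986), S17--S39.

\bibitem{BM} H. Brezis, M. Marcus, Hardy's inequalities revisited, {\em Ann. Scuola Norm. Sup. Pisa} 25 (1997), 217--237.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, {\em Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem{D} O. Druet, Elliptic equations with critical Sobolev exponents in dimension 3, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002), 125--142.

\bibitem{E} J. F. Escobar, The Yamabe problem on manifolds with boundary, {\em J. Differential Geom.} 35 (1992), 21--84.

\bibitem{FMT} S. Filippas, V. G. Maz'ya, A. Tertikas, Sharp Hardy--Sobolev inequalities, {\em C. R. Acad. Sci. Paris} 339 (2004), 483--486.

\bibitem{FKK} R. L. Frank, T. K\"onig, H. Kova\v{r}\'{\i}k, Energy asymptotics in the three-dimensional Brezis--Nirenberg problem, arXiv:1908.01331.

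\bibitem{FL} R. L. Frank, M. Loss, Hardy--Sobolev--Maz'ya inequalities for arbitrary domains, {\em J. Math. Pures Appl.} 97 (2012), 39--54.

\bibitem{HV} E. Hebey, M. Vaugon, The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds, {\em Duke Math. J.} 79 (1995), 235--279.

\bibitem{LLL} R. T. Lewis, J. Li, Y. Y. Li, A geometric characterization of a sharp Hardy inequality, {\em J. Funct. Anal.} 262 (2012), 3159--3185.

\bibitem{LN} C. Loewner, L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in {\em Contributions to Analysis}, Academic Press, 1974, 245--272.

\bibitem{Ma} F. C. Marques, Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary, {\em Comm. Anal. Geom.} 15 (2007), 381--405.

\bibitem{M} V. G. Maz'ya, {\em Sobolev Spaces}, Springer, 1985.

\bibitem{S} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, {\em J. Differential Geom.} 20 (1984), 479--495.

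\bibitem{TT} A. Tertikas, K. Tintarev, On existence of minimizers for the Hardy--Sobolev--Maz'ya inequality, {\em Ann. Mat. Pura Appl.} 186 (2007), 645--662.

\end{thebibliography}
\end{document}
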